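\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{palatino}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ud}{\,\mathrm d}

\title{A counting proof of the Zygmund and Rey conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

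\begin{document}
\begin{abstract}
We give a short, elementary proof of Martikainen's theorem that the
maximal operator over products of $m$ cubes, with the last side length
a nondecreasing function of the others, is of weak type
$L(\log L)^{m-2}$. We also recover his solution of Rey's conjecture on
the overlap of sparse incomparable families of dyadic rectangles.
Each rectangle through a point receives a label in $\Z^m$, read off
from one-variable averages. Rectangles with small overlap seldom share
a label, and different labels of an incomparable family lie on
different diagonals of the lattice. Counting the diagonals saves one
logarithm. No martingale differences or square functions are used.
\end{abstract}
\maketitle

\section{Introduction}

Fix a splitting $\R^d=\R^{d_1}\times\cdots\times\R^{d_m}$. By a
rectangle we mean a product $R=R^1\times\cdots\times R^m$ of
axis-parallel cubes $R^i\subset\R^{d_i}$, with side lengths $\ell(R^i)$.
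A family $\cE$ of rectangles has the maximal operator
\[
 M_{\cE}f(x)=\sup_{x\in R\in\cE}\frac1{|R|}\int_R|f|.
\]
Suppose that $m\geq3$ and that
$\phi\colon(0,\infty)^{m-1}\to(0,\infty)$ is nondecreasing in each
variable. Denote by $\cR_\phi$ the family of all rectangles with
$\ell(R^m)=\phi(\ell(R^1),\ldots,\ell(R^{m-1}))$. Zygmund's conjecture
is the inequality
\begin{equation}\label{eq:zygmund}
 |\{M_{\cR_\phi}f>\lambda\}|
 \leq C_{m,d}\int_{\R^d}\frac{|f|}{\lambda}
 \left[\log\!\left(e+\frac{|f|}{\lambda}\right)\right]^{m-2},
 \qquad\lambda>0,
\end{equation}
uniformly in $\phi$. For unrestricted side lengths the correct exponent
is $m-1$, by the theorem of Jessen, Marcinkiewicz and
Zygmund~\cite{JMZ}.

C\'ordoba~\cite{Cordoba} proved \eqref{eq:zygmund} in $\R^3$; see also
Mart\'inez~\cite{Martinez}. The obstacles to running his covering
argument in more variables are discussed by Fefferman and
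Pipher~\cite{FeffermanPipher}, and a wider conjecture of Zygmund was
refuted by Soria~\cite{Soria}. Martikainen~\cite{Martikainen} recently
established \eqref{eq:zygmund} for all $m\geq3$. Our purpose is to give
a simpler proof of his result, which is Theorem~\ref{thm:zygmund} below.

Martikainen's solution passes through a problem posed by Rey~\cite{Rey}.
Let $\cD$ be a product of $m$ dyadic grids. The \emph{overlap} and the
\emph{shadow} of $\cG\subset\cD$ are
\[
 h_{\cG}=\sum_{I\in\cG}\1_I,\qquad \sh(\cG)=\bigcup_{I\in\cG}I.
\]
One calls $\cG$ \emph{$\eta$-sparse} if its members $I$ have pairwise
disjoint measurable subsets $S_I$ with $|S_I|\geq\eta|I|$, and
\emph{incomparable} if no member lies inside another. Rey conjectured
that, for $m\geq2$, a family with both properties satisfies
\begin{equation}\label{eq:rey}
 \int_{\sh(\cG)}\exp\bigl(c\,h_{\cG}^{1/(m-1)}\bigr)\leq C|\sh(\cG)|.
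\end{equation}
He proved this for $m=2$, showed that the exponent cannot be raised, and
derived the dyadic form of \eqref{eq:zygmund} from \eqref{eq:rey} in
$m-1$ parameters. Martikainen obtained \eqref{eq:rey} for every $m$ from
the bound
\begin{equation}\label{eq:intro-lp}
 \|M_{\cG}\|_{L^p\to L^p}\leq C(p')^{m-1},\qquad 1<p\leq2,
\end{equation}
for incomparable $\cG$, where $p'=p/(p-1)$. To reach non-dyadic side
lengths he extended both estimates to families that we shall call
\emph{weakly incomparable}:
\begin{equation}\label{eq:weak}
 \text{there are no $I,J\in\cG$ with $I^i\subsetneq J^i$ for all
 $1\leq i\leq m$.}
\end{equation}
We prove \eqref{eq:rey} and \eqref{eq:intro-lp} in this generality in
Theorems~\ref{thm:overlap} and~\ref{thm:lp}, with constants that do not
depend on the dimensions $d_i$.

\subsection*{How the proof works}

All three estimates come from one inequality,
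Theorem~\ref{thm:maximal}: if $\cG$ is weakly incomparable and $w\geq1$,
then
\begin{equation}\label{eq:intro-main}
 \int M_{\cG}w\leq A_m\int_{\sh(\cG)}w\,(1+\log_2w)^{m-1}.
\end{equation}
After a C\'ordoba--Fefferman selection, we have to bound
$\sum_k\int_{I_k}w$ for a sequence of rectangles each of which is barely
covered by its predecessors. This would be immediate if a point $x$ lay
in at most about $L^{m-1}$ of them, where $L=1+\lfloor\log_2w(x)\rfloor$.
We make this true by discarding from each $I_k$ at most half of its
$w$-mass.

For $x\in I$, average $w$ in the $i$th variable alone over the dyadic
cubes $Q$ with $x_i\in Q\subset I^i$, and record the infimum of these
averages to within a factor of two. Doing so for each $i$ produces a
\emph{label} in $\{0,\ldots,L-1\}^m$. The $i$th entry can only grow when
$I^i$ shrinks. By \eqref{eq:weak}, two different labels at $x$ therefore
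never lie on a common line parallel to $(1,\ldots,1)$, and so at most
$mL^{m-1}$ labels occur.

We discard from $I_k$ the points at which its label has already been
taken by a predecessor. Such a point lies in a rectangle
$K\subset I_k\cap\bigcup_{j<k}I_j$ with the property that none of the
$m$ one-variable averages of $w$ more than doubles on passing from $I_k$
to $K$. Lemma~\ref{lem:small} shows, by induction on $m$, that these
points carry little mass. This proves \eqref{eq:intro-main}. Integrating
\eqref{eq:intro-main} over slices gives the dyadic Zygmund estimate, and
rounding the side lengths gives \eqref{eq:zygmund}.

The argument in~\cite{Martikainen} is of a different nature. It builds
an orthogonal projection from product martingale differences, represents
averages through that projection, and combines a multiparameter
Burkholder--Davis--Gundy inequality with weighted square-function
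estimates derived from a convexity inequality. Lemma~\ref{lem:small} and
the count of labels replace all of this. Our route to \eqref{eq:zygmund}
also bypasses the $L^p$ bounds, exponential integrability and Young's
inequality.

Several ingredients are borrowed. The selection, and the ordering of
rectangles by one side length, go back to C\'ordoba and
Fefferman~\cite{CordobaFefferman}. Selecting by decreasing averages is a
form of sparse domination, a tool that Rey also uses for his $L^p$
bound~\cite{Rey}. The observation that slices of a Zygmund family are
incomparable is Rey's. Condition \eqref{eq:weak} and the rounding in
Section~\ref{sec:rounding} are taken from
\cite[Section~6]{Martikainen}. The labels are a local, one-variable
version of the minimal operator of Cruz-Uribe and
Neugebauer~\cite{CruzUribeNeugebauer}, and the lattice count is a
standard fact about weak antichains; see~\cite{EMPR}. What we believe to
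be new is Lemma~\ref{lem:small} and its use with these labels.

\subsection*{Notation and conventions}

The symbol $\subset$ permits equality. A dyadic grid $\cD^i$ in
$\R^{d_i}$ consists of half-open cubes, one tiling for each side length
$2^k$, $k\in\Z$, such that cubes that meet are nested. We put
$\cD=\cD^1\times\cdots\times\cD^m$. Functions are taken to be Borel, and
an empty supremum is zero. We write $w(S)=\int_Sw$ and
$\langle w\rangle_I=w(I)/|I|$. For $Q\in\cD^i$, the average in the $i$th
variable is
\[
 E_Qw(x)=\frac1{|Q|}\int_Qw(x_1,\ldots,x_{i-1},z,x_{i+1},\ldots,x_m)\ud z.
\]
To single out the last variable we write $x=(y,t)$ and $I=I'\times I^m$.
The slices at height $t$ of a function, a set and a family are
\[
 f_t=f(\cdot,t),\qquad U_t=\{y:(y,t)\in U\},\qquad
 \cF_t=\{I':I\in\cF,\ t\in I^m\}.
\]
Note that $\sh(\cF_t)=\sh(\cF)_t$.

Only two classical results are needed. One is the dyadic Lebesgue
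differentiation theorem. The other is Doob's $L^2$ inequality, which,
applied in each variable in turn, gives
$\|M_{\cD}g\|_2\leq2^m\|g\|_2$ and hence
\begin{equation}\label{eq:halo}
 |\{M_{\cD}\1_U>\varepsilon\}|\leq4^m\varepsilon^{-2}|U|,
 \qquad\varepsilon>0.
\end{equation}

\section{A weighted estimate for small shadows}\label{sec:small}

A set of small measure can carry nearly all the mass of a weight. The
next lemma rules this out for the part of a small shadow on which no
one-variable average has more than doubled. It holds for arbitrary
families of dyadic rectangles.

\begin{lemma}[Small shadows]\label{lem:small}
Let $m\geq1$, $I\in\cD$ and $\delta>0$, and let $w\geq0$ be bounded.
Suppose that $\cK\subset\cD$ consists of subrectangles of $I$ and that
$|\sh(\cK)|\leq\delta^m|I|$. Then the set
\[
 B(\cK,w)=\bigcup_{K\in\cK}
 \bigl\{x\in K:E_{K^i}w(x)\leq2E_{I^i}w(x)
 \text{ for all }1\leq i\leq m\bigr\}
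\]
satisfies
\begin{equation}\label{eq:small}
 w\bigl(B(\cK,w)\bigr)\leq2m\delta\,w(I).
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\cK$ is finite. We use
induction on $m$. If $m=1$, then $B=B(\cK,w)$ is the union of the cubes
$K\in\cK$ with $\langle w\rangle_K\leq2\langle w\rangle_I$. Summing over
the maximal such cubes gives
$w(B)\leq2\langle w\rangle_I|B|\leq2\delta\,w(I)$.

Let $m\geq2$. Put $U=\sh(\cK)$ and
\[
 T=\{t\in I^m:|U_t|>\delta^{m-1}|I'|\}.
\]
Chebyshev's inequality gives $|T|\leq\delta|I^m|$. Split $\cK$ into
\[
 \cT=\{K\in\cK:K^m\subset T\},\qquad \cL=\cK\setminus\cT,
\]
so that $B(\cK,w)=B(\cT,w)\cup B(\cL,w)$.

\emph{The family $\cT$.} Fix $y\in I'$. If $(y,t)\in B(\cT,w)$, then the
condition with $i=m$ shows that $t$ belongs to the one-parameter set
$B(\{K^m:K\in\cT\},w(y,\cdot))$, formed inside $I^m$. The cubes involved
lie in $T$, so the one-parameter case gives
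\[
 \int_{I^m}\1_{B(\cT,w)}(y,t)\,w(y,t)\ud t
 \leq2\delta\int_{I^m}w(y,t)\ud t.
\]
Integrating in $y$, we get $w(B(\cT,w))\leq2\delta\,w(I)$.

\emph{The family $\cL$.} Fix $t\in I^m$ with $\cL_t\neq\varnothing$. The
finitely many cubes $K^m$ with $K\in\cL$ and $t\in K^m$ are nested. The
smallest of them is not contained in $T$, so there is a point
$t^*\in I^m\setminus T$ that lies in all of them. Thus
$\sh(\cL_t)\subset U_{t^*}$, and
\[
 |\sh(\cL_t)|\leq|U_{t^*}|\leq\delta^{m-1}|I'|.
\]
If $(y,t)\in B(\cL,w)$, then the conditions with $i<m$ show that $y$
belongs to the set $B(\cL_t,w_t)$, formed inside $I'$. By the induction
hypothesis,
\[
 \int_{I'}\1_{B(\cL,w)}(y,t)\,w(y,t)\ud y
 \leq2(m-1)\delta\int_{I'}w(y,t)\ud y.
\]
This is trivially true when $\cL_t=\varnothing$. Integrating in $t$ and
adding the bound for $\cT$ proves \eqref{eq:small}.
\end{proof}

\section{The maximal inequality and its consequences}\label{sec:maximal}

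Here we reduce \eqref{eq:intro-main} to Lemma~\ref{lem:sequence}, whose
proof occupies Section~\ref{sec:labels}. We then derive \eqref{eq:rey}
and \eqref{eq:intro-lp}. These two consequences play no part in the
proof of \eqref{eq:zygmund}.

\subsection{The $L(\log L)^{m-1}$ estimate}

\begin{theorem}[Maximal inequality]\label{thm:maximal}
Let $m\geq1$ and $A_m=2m(8m)^{2m}$. If $\cG\subset\cD$ is weakly
incomparable and $w\geq1$, then
\begin{equation}\label{eq:maximal}
 \int M_{\cG}w\leq A_m\int_{\sh(\cG)}w\,(1+\log_2w)^{m-1}.
\end{equation}
In particular, for every $f\geq0$,
\begin{equation}\label{eq:maximal-f}
 \int M_{\cG}f\leq A_m|\sh(\cG)|
 +A_m\int_{\{f>1\}}f\,(1+\log_2f)^{m-1}.
\end{equation}
\end{theorem}

\begin{proof}
The second inequality is obtained from the first with $w=\max(1,f)$. For
the first, monotone convergence lets us take $\cG$ finite and $w$
bounded.

Put $\varepsilon=(4m)^{-m}$. Go through the rectangles $I\in\cG$ in
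order of nonincreasing $\langle w\rangle_I$, and select $I$ if the
rectangles already selected cover at most the fraction $\varepsilon$ of
it. The selected rectangles $I_1,\ldots,I_N$ satisfy the hypothesis of
Lemma~\ref{lem:sequence}.

For $\lambda>0$, let $U(\lambda)$ be the union of those $I_k$ with
$\langle w\rangle_{I_k}>\lambda$. Every $I\in\cG$ with
$\langle w\rangle_I>\lambda$ has $|I\cap U(\lambda)|>\varepsilon|I|$.
This is clear if $I$ was selected. If it was rejected, it holds because
the rectangles selected before that moment have averages at least
$\langle w\rangle_I$. Hence
$\{M_{\cG}w>\lambda\}\subset\{M_{\cD}\1_{U(\lambda)}>\varepsilon\}$, and
\eqref{eq:halo} gives
\[
 |\{M_{\cG}w>\lambda\}|
 \leq(8m)^{2m}\sum_{k:\,\langle w\rangle_{I_k}>\lambda}|I_k|.
\]
Integration in $\lambda$ yields $\int M_{\cG}w\leq(8m)^{2m}\sum_kw(I_k)$,
and Lemma~\ref{lem:sequence} finishes the proof.
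\end{proof}

\subsection{Overlap of sparse families}

Rey's conjecture follows by testing \eqref{eq:maximal} on an exponential
of the overlap.

\begin{theorem}[Rey's conjecture]\label{thm:overlap}
Let $m\geq2$ and $0<\eta\leq1$. If $\cG\subset\cD$ is weakly
incomparable and $\eta$-sparse, then
\begin{equation}\label{eq:overlap}
 \int_{\sh(\cG)}2^u\leq4|\sh(\cG)|,\qquad\text{where }
 u=\Bigl(\frac{\eta h_{\cG}}{2A_m}\Bigr)^{1/(m-1)}.
\end{equation}
Consequently, $\|h_{\cG}\|_q\leq C_m\eta^{-1}q^{m-1}|\sh(\cG)|^{1/q}$
for $1\leq q<\infty$.
\end{theorem}

\begin{proof}
We may take $\cG$ finite. Set $w=\max(1,2^{u-1})$, so that
$1+\log_2w=\max(1,u)$ and $w=1$ wherever $u\leq1$. By sparseness and
\eqref{eq:maximal},
\[
 2A_m\int wu^{m-1}=\eta\sum_{I\in\cG}w(I)
 \leq\sum_{I\in\cG}|S_I|\langle w\rangle_I
 \leq\int M_{\cG}w
 \leq A_m|\sh(\cG)|+A_m\int wu^{m-1}.
\]
All terms are finite, so $\int wu^{m-1}\leq|\sh(\cG)|$. Since
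$2^u\leq2w\leq2+2wu^{m-1}$, this gives \eqref{eq:overlap}. For the
moments, use $u^s\leq s^s2^u$ with $s=(m-1)q$.
\end{proof}

\subsection{The $L^p$ estimate}

\begin{theorem}[Growth of the $L^p$ norm]\label{thm:lp}
If $\cG\subset\cD$ is weakly incomparable, then
\[
 \|M_{\cG}f\|_p\leq C_m(p')^{m-1}\|f\|_p,\qquad1<p<\infty.
\]
\end{theorem}

\begin{proof}
Let $\cG$ be finite and $0\leq f\in L^p$. For $\lambda>0$, the set
$\Omega=\{M_{\cG}f>2A_m\lambda\}$ is the shadow of the subfamily
$\{I\in\cG:\langle f\rangle_I>2A_m\lambda\}$, whose maximal function
agrees with $M_{\cG}f$ on $\Omega$. Apply \eqref{eq:maximal-f} to this
subfamily and to $f/\lambda$. Since
$A_m\lambda|\Omega|\leq\frac12\int_\Omega M_{\cG}f<\infty$, we obtain
\[
 \int_{\{M_{\cG}f>2A_m\lambda\}}M_{\cG}f
 \leq2A_m\int_{\{f>\lambda\}}f\,\bigl(1+\log_2(f/\lambda)\bigr)^{m-1}.
\]
Multiply by $(p-1)\lambda^{p-2}$ and integrate in $\lambda$, substituting
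$\lambda=f(x)e^{-s/(p-1)}$ on the right. The result is
\[
 (2A_m)^{1-p}\|M_{\cG}f\|_p^p
 \leq2A_m\|f\|_p^p\int_0^\infty
 e^{-s}\Bigl(1+\frac{s}{(p-1)\log2}\Bigr)^{m-1}\ud s.
\]
The last integral is at most
$(p')^{m-1}\int_0^\infty e^{-s}(1+2s)^{m-1}\ud s$. Taking $p$th roots
completes the proof.
\end{proof}

\section{Labels and their count}\label{sec:labels}

Throughout this section $w\geq1$ is a bounded function.

\begin{definition}[Labels]\label{def:labels}
For $x\in I\in\cD$, the \emph{label} of $I$ at $x$ is the vector
$\nu(I,x)\in\Z^m$ with entries
\[
 \nu_i(I,x)=\min\bigl\{\lfloor\log_2E_Qw(x)\rfloor:
 Q\in\cD^i,\ x_i\in Q\subset I^i\bigr\}.
\]
\end{definition}

The minimum is taken over nonnegative integers, so it is attained. It is
a Borel function of $x$, since there are only countably many cubes.

\begin{lemma}[Few labels]\label{lem:few}
Let $\cG\subset\cD$ be weakly incomparable. For almost every $x$,
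\[
 \#\{\nu(I,x):x\in I\in\cG\}\leq m\bigl(1+\log_2w(x)\bigr)^{m-1}.
\]
\end{lemma}

\begin{proof}
By Lebesgue differentiation and Fubini's theorem, almost every $x$ has
the property that, for each $i$, $E_Qw(x)\to w(x)$ as $Q\in\cD^i$
shrinks to $x_i$. Fix such a point and put
$L=1+\lfloor\log_2w(x)\rfloor$. Then $w(x)<2^L$, so $E_Qw(x)<2^L$ for
all small $Q$. Thus every label at $x$ lies in $\{0,\ldots,L-1\}^m$.

Let $I,J\in\cG$ contain $x$. If $J^i\subset I^i$, then
$\nu_i(I,x)\leq\nu_i(J,x)$, because the first minimum is over a larger
collection. The cubes $I^i$ and $J^i$ are nested, and so
\[
 \nu_i(I,x)>\nu_i(J,x)\quad\Longrightarrow\quad I^i\subsetneq J^i.
\]
By \eqref{eq:weak} this cannot occur for all $i$. In particular, no two
labels differ by a nonzero multiple of $(1,\ldots,1)$. The map
$\nu\mapsto\nu-(\min_i\nu_i)(1,\ldots,1)$ is therefore injective on the
set of labels. Its values are points of $\{0,\ldots,L-1\}^m$ with a zero
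entry, and there are at most $mL^{m-1}$ of those.
\end{proof}

\begin{lemma}[Sequences with small overlap]\label{lem:sequence}
Let $I_1,\ldots,I_N\in\cD$ form a weakly incomparable family with shadow
$\Omega$, and suppose that
\begin{equation}\label{eq:sequence-hypothesis}
 \Bigl|I_k\cap\bigcup_{j<k}I_j\Bigr|\leq(4m)^{-m}|I_k|,
 \qquad1\leq k\leq N.
\end{equation}
Then
\[
 \sum_{k=1}^Nw(I_k)\leq2m\int_\Omega w\,(1+\log_2w)^{m-1}.
\]
\end{lemma}

\begin{proof}
Let $G_k$ be the part of $I_k$ on which its label is new:
\[
 G_k=\{x\in I_k:\nu(I_k,x)\neq\nu(I_j,x)
 \text{ whenever $j<k$ and $x\in I_j$}\}.
\]
Then $\sum_k\1_{G_k}(x)$ is the number of different labels at $x$, and
Lemma~\ref{lem:few} gives
\[
 \sum_kw(G_k)\leq m\int_\Omega w\,(1+\log_2w)^{m-1}.
\]
It remains to show that $w(I_k\setminus G_k)\leq\frac12w(I_k)$.

Fix $k$, and let $\cK$ be the family of all dyadic rectangles contained
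in $I_k\cap\bigcup_{j<k}I_j$. Take $x\in I_k\setminus G_k$, and choose
$j<k$ with $x\in I_j$ and $\nu(I_j,x)=\nu(I_k,x)$. For each $i$, let
$K^i\ni x_i$ attain the minimum in Definition~\ref{def:labels} for the
smaller of the two cubes $I_j^i$ and $I_k^i$. Then
$K^i\subset I_j^i\cap I_k^i$. Because the two labels agree,
\[
 \lfloor\log_2E_{K^i}w(x)\rfloor=\nu_i(I_k,x)
 \leq\lfloor\log_2E_{I_k^i}w(x)\rfloor,
\]
and hence $E_{K^i}w(x)\leq2E_{I_k^i}w(x)$. Since
$x\in K^1\times\cdots\times K^m\in\cK$, we have shown that
$I_k\setminus G_k\subset B(\cK,w)$, where the latter set is formed
inside $I_k$. By \eqref{eq:sequence-hypothesis},
Lemma~\ref{lem:small} applies with $\delta=1/(4m)$, and it gives
$w(I_k\setminus G_k)\leq\frac12w(I_k)$.
\end{proof}

\section{The Zygmund estimate}\label{sec:zygmund}

\begin{theorem}[Zygmund's conjecture]\label{thm:zygmund}
Let $m\geq3$, and let $\phi\colon(0,\infty)^{m-1}\to(0,\infty)$ be
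nondecreasing in each variable. Then \eqref{eq:zygmund} holds for all
$f\in L^1_{\mathrm{loc}}(\R^d)$, with a constant determined by $m$ and
$d$.
\end{theorem}

The set on the left of \eqref{eq:zygmund} is open, hence measurable.
Indeed, if $x\in R\in\cR_\phi$ and $\langle|f|\rangle_R>\lambda$, then a
suitable small translate of $R$ has $x$ in its interior and still has
average greater than $\lambda$.

We first prove a dyadic statement, under a monotonicity hypothesis that
survives rounding.

\subsection{Slicing a dyadic family}

\begin{theorem}[Dyadic estimate]\label{thm:dyadic}
Let $m\geq3$, and suppose that all $I,J$ in a family $\cE\subset\cD$
satisfy
\begin{equation}\label{eq:monotone}
 \ell(I^i)<\ell(J^i)\text{ for all }i<m
 \quad\Longrightarrow\quad\ell(I^m)\leq\ell(J^m).
\end{equation}
Then, for every $f\geq0$,
\[
 |\{M_{\cE}f>2A_{m-1}\}|\leq\int_{\{f>1\}}f\,(1+\log_2f)^{m-2}.
\]
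\end{theorem}

\begin{proof}
Write $A=A_{m-1}$. It is enough to bound the measure of
$\Omega=\sh(\cF)$ for a finite family $\cF\subset\cE$ of rectangles with
$\langle f\rangle_I>2A$. Removing the non-maximal members does not change
$\Omega$, so we may take $\cF$ incomparable.

Each slice $\cF_t$ is then weakly incomparable in $m-1$ parameters. For
if $I,J\in\cF$ had $t\in I^m\cap J^m$ and $I^i\subsetneq J^i$ for all
$i<m$, then \eqref{eq:monotone} would give $I^m\subset J^m$, and so
$I\subsetneq J$.

List $\cF$ as $I_1,\ldots,I_N$ with $\ell(I_k^m)$ nonincreasing. If
$j<k$ and $I_j$ meets $I_k$, then $I_k^m\subset I_j^m$. Therefore
\[
 I_k\setminus\bigcup_{j<k}I_j=S_k\times I_k^m
 \qquad\text{for some }S_k\subset I_k'.
\]
These sets partition $\Omega$. On $S_k\times I_k^m$ we have
$\langle f_t\rangle_{I_k'}\leq M_{\cF_t}f_t(y)$, and so
\[
 2A|\Omega|\leq\sum_k|S_k||I_k^m|\langle f\rangle_{I_k}
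 =\sum_k\int_{I_k^m}|S_k|\langle f_t\rangle_{I_k'}\ud t
 \leq\iint M_{\cF_t}f_t(y)\ud y\ud t.
\]
Estimate the inner integral by \eqref{eq:maximal-f} in $m-1$ parameters.
As $\sh(\cF_t)=\Omega_t$, this gives
\[
 2A|\Omega|\leq A|\Omega|+A\int_{\{f>1\}}f\,(1+\log_2f)^{m-2}.
\]
Since $|\Omega|<\infty$, the theorem follows.
\end{proof}

\subsection{Rounding the side lengths}\label{sec:rounding}

For $s>0$, let $\rho(s)$ be the integer power of two in $[4s,8s)$. The
function $\rho$ is nondecreasing. We recall the one-third trick. For
$a\in\{0,\frac13,\frac23\}^{d_i}$, the cubes
\[
 2^k\bigl([0,1)^{d_i}+z+(-1)^ka\bigr),\qquad k\in\Z,\ z\in\Z^{d_i},
\]
form a dyadic grid, because $3a\in\Z^{d_i}$. Every cube of side $s$ lies
in a cube of side $\rho(s)$ from one of these grids. To see this, work
in one scalar coordinate at the scale $\rho(s)$. The three shifted
tilings have disjoint sets of endpoints, with union $\frac13\rho(s)\Z$.
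A closed interval of length $s<\frac13\rho(s)$ contains at most one of
these points, so it lies within a single tile of one of the tilings.

\begin{proof}[Proof of Theorem~\ref{thm:zygmund}]
Taking products of the shifted grids gives $3^d$ product grids
$\cD_\tau$. Let $\cE_\tau$ consist of the rectangles in $\cD_\tau$ whose
side lengths are
\[
 \bigl(\rho(s_1),\ldots,\rho(s_{m-1}),\rho(\phi(s))\bigr)
 \qquad\text{for some }s\in(0,\infty)^{m-1}.
\]
If $\rho(s_i)<\rho(\tilde s_i)$ for all $i<m$, then $s_i<\tilde s_i$ for
all $i<m$, and hence $\rho(\phi(s))\leq\rho(\phi(\tilde s))$. Thus each
$\cE_\tau$ satisfies \eqref{eq:monotone}.

Every $R\in\cR_\phi$ is contained in a member $I$ of some $\cE_\tau$
with $|I|\leq8^d|R|$, so $M_{\cR_\phi}f\leq8^d\max_\tau M_{\cE_\tau}f$.
Put $g=2\cdot8^dA_{m-1}|f|/\lambda$. Theorem~\ref{thm:dyadic} gives
\[
 |\{M_{\cR_\phi}f>\lambda\}|
 \leq\sum_\tau|\{M_{\cE_\tau}g>2A_{m-1}\}|
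 \leq3^d\int_{\{g>1\}}g\,(1+\log_2g)^{m-2}.
\]
Finally, $1+\log_2g\leq C_{m,d}\log(e+|f|/\lambda)$, and
\eqref{eq:zygmund} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cordoba}
A.~C\'ordoba, \emph{Maximal functions, covering lemmas and Fourier
multipliers}, Harmonic analysis in Euclidean spaces, Part~1, Proc.
Sympos. Pure Math., vol.~35, Amer. Math. Soc., Providence, RI, 1979,
pp.~29--50.

\bibitem{CordobaFefferman}
A.~C\'ordoba and R.~Fefferman, \emph{A geometric proof of the strong
maximal theorem}, Ann. of Math. (2) \textbf{102} (1975), 95--100.

\bibitem{CruzUribeNeugebauer}
D.~Cruz-Uribe and C.~J. Neugebauer, \emph{The structure of the reverse
H\"older classes}, Trans. Amer. Math. Soc. \textbf{347} (1995),
2941--2960.

\bibitem{EMPR}
K.~Engel, T.~Mitsis, C.~Pelekis, and C.~Reiher, \emph{Projection
inequalities for antichains}, Israel J. Math. \textbf{238} (2020),
61--90.

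\bibitem{FeffermanPipher}
R.~Fefferman and J.~Pipher, \emph{A covering lemma for rectangles in
$\R^n$}, Proc. Amer. Math. Soc. \textbf{133} (2005), 3235--3241.

\bibitem{JMZ}
B.~Jessen, J.~Marcinkiewicz, and A.~Zygmund, \emph{Note on the
differentiability of multiple integrals}, Fund. Math. \textbf{25}
(1935), 217--234.

\bibitem{Martikainen}
H.~Martikainen, \emph{The Zygmund conjecture and Rey's exponential
integrability conjecture}, preprint, 2026, arXiv:2609.23895. Also listed
under the title \emph{The Zygmund conjecture and the geometry of
multiparameter maximal operators}.

\bibitem{Martinez}
\'A.~D. Mart\'inez, \emph{C\'ordoba's differentiation theorem:
revisited}, Ann. Inst. Fourier (Grenoble) \textbf{73} (2023), 559--565.

\bibitem{Rey}
G.~Rey, \emph{An antichain approach to a conjecture of Zygmund},
preprint, 2026, arXiv:2607.25957.

\bibitem{Soria}
F.~Soria, \emph{Examples and counterexamples to a conjecture in the
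theory of differentiation of integrals}, Ann. of Math. (2) \textbf{123}
(1986), 1--9.

\end{thebibliography}
\end{document}
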